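# All adapted topologies are equal if and only if time is well-ordered

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backhoff-Veraguas, Bartl, Beiglböck and Eder proved that five topologies on the laws of stochastic processes coincide when there are finitely many time steps. They are the topologies of Hellwig, of Aldous and of optimal stopping, and those of the symmetrized causal and adapted Wasserstein distances. We determine the full range of this theorem. On a countable linearly ordered time set, the first three always coincide. All five coincide if and only if the time set is well-ordered. On every other time set, such as $\mathbb Z$, there are exactly three distinct topologies.

We also compute the discrepancy at each law. For the adapted Wasserstein distance it equals the functional in Vershik's standardness criterion, so the five topologies agree at a law precisely when its filtration is standard. For the symmetrized causal distance it is a one-sided version of this functional, which can vanish for non-standard filtrations.

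**Keywords:** adapted weak topology, causal transport, nested distance, optimal stopping, standard filtrations, I-cosiness

## 1. Introduction

### 1.1. Outline

Weak convergence of laws ignores when a process reveals its information. Backhoff-Veraguas, Bartl, Beiglböck and Eder [2] compared five refinements which take this into account, and proved that they give a single topology over a finite horizon. Discounted control problems, however, run over $\mathbb N$, and time series over $\mathbb Z$. All five definitions make sense there. We find the time sets on which the theorem holds (Theorem 1.1). On the others, we compute at each law the amount by which it fails (Theorem 1.2).

Throughout, $T$ is a nonempty countable linearly ordered set. The state space $(\mathcal X,\rho_{\mathcal X})$ is a complete separable metric space with two distinct points $o,o'$. Until Section 6 the proofs assume $\rho_{\mathcal X}\le1$. Fix $p\in[1,\infty)$ and summable weights $w_t>0$. The product topology of $\Omega=\mathcal X^T$ is induced by
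$$\rho(x,y)=\Big(\sum_{t\in T}w_t\,\rho_{\mathcal X}(x_t,y_t)^p\Big)^{1/p}.$$
For uncountable $T$ this topology would not be metrizable.

A *past* is a set $I\subseteq T$ such that $s<t\in I$ implies $s\in I$. If $T$ is an interval of integers, the pasts other than $\emptyset$ and $T$ are just the sets $\{s\le t\}$. We write $X$ for the canonical process, $X_I=(X_t)_{t\in I}$ and $\mathcal F_I=\sigma(X_I)$. The subscripts $\le t$ and $<t$ denote the corresponding pasts.

### 1.2. Adapted Wasserstein distances

Let $\pi$ be a coupling of $\mu,\nu\in\mathcal P(\Omega)$, with coordinates $(X,Y)$. Its cost is $c(\pi)=\mathbb E_\pi[\rho(X,Y)^p]^{1/p}$. It is *causal at* $I$ if $Y_I$ and $X$ are conditionally independent given $X_I$. It is *causal* if this holds at every past. By martingale convergence it suffices to check the pasts $\{s\le t\}$. It is *bicausal* if it also is causal with $X$ and $Y$ exchanged. Following [10, 15, 2], put
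$$\mathcal{CW}(\mu,\nu)=\inf_{\pi\text{ causal}}c(\pi),\qquad \mathcal{AW}(\mu,\nu)=\inf_{\pi\text{ bicausal}}c(\pi),$$
and $\mathcal{SCW}(\mu,\nu)=\max\{\mathcal{CW}(\mu,\nu),\mathcal{CW}(\nu,\mu)\}$. The metrics $\mathcal{SCW}\le\mathcal{AW}$ induce topologies $\mathcal T_{SCW}\subseteq\mathcal T_{AW}$.

### 1.3. The topologies of Hellwig and Aldous

Hellwig's topology $\mathcal T_H$ [7] is generated by the maps
$$\mathcal I_I(\mu)=\mathcal L_\mu\big(X_I,\ \mathcal L_\mu(X_{T\setminus I}\mid X_I)\big),\qquad I\text{ a past}.$$
Aldous' topology $\mathcal T_A$ [1] is generated by the finite-dimensional laws of the prediction process, that is, by the maps
$$\mu\mapsto\mathcal L_\mu\big(X,\ \mathcal L_\mu(X\mid X_{I_1}),\dots,\mathcal L_\mu(X\mid X_{I_n})\big),\qquad I_1,\dots,I_n\text{ pasts}.$$
Here all spaces of measures carry the weak topology.

### 1.4. The optimal stopping topology

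A *reward* is an adapted, uniformly bounded family $L=(L_t)_{t\in T}$ of real functions on $\Omega$ which is equicontinuous at every point. The topology $\mathcal T_{OS}$ is generated by the values
$$v^L(\mu)=\inf\{\mathbb E_\mu[L_\tau]:\ \tau\text{ a $T$-valued stopping time}\}.$$
For finite $T$, equicontinuity just means continuity. For $T=\mathbb N$ it covers discounted rewards $\beta^tf_t(X_{\le t})$ with $\beta\in(0,1)$ and uniformly bounded continuous $f_t$. It cannot be dropped: the value of $L_t=-\rho_{\mathcal X}(X_t,o)$ is $\mathcal{AW}$-discontinuous even on Dirac measures.

### 1.5. Standard laws and Vershik's functional

Call $\mu$ *standard* if some probability space carries independent random variables $(U_t)_{t\in T}$, with values in Polish spaces, and a process $X\sim\mu$ such that for all $t$
$$X_t\text{ is a.s. a function of }U_{\le t},\qquad\mathcal L(X\mid U_{\le t})=\mathcal L(X\mid X_{\le t}).$$
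For $T=-\mathbb N$ this is the usual notion of a standard filtration [17, 6, 9].

Let $S\subseteq T$ be finite. We use two kinds of couplings.

- An *$S$-coupling* is a bicausal coupling under which $X_J$ and $Y_J$ are conditionally independent given $(X_I,Y_I)$ whenever $I\subseteq J$ are pasts and $J\setminus I$ misses $S$. The processes are steered towards each other only at the times in $S$.
- A *one-sided $S$-coupling* is a coupling under which, for every past $I$, the variables $Y_I$ and $X$ are conditionally independent given $X_{I_S}$. Here $I_S$ is the smallest past containing $I\cap S$. Thus $Y$ consults the history of $X$ only at the times in $S$.

The product measure is of both kinds. Taking infima over all finite $S$ and over couplings of $\mu$ with itself, define
$$\mathcal V(\mu)=\inf\{c(\pi):\pi\text{ an $S$-coupling}\},\qquad \mathcal V^c(\mu)=\inf\{c(\pi):\pi\text{ a one-sided $S$-coupling}\}.$$
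For $T=-\mathbb N$, the number $\mathcal V(\mu)$ is the infimal cost of a bicausal coupling of two copies which are independent in the remote past. This is the quantity whose vanishing is required in Vershik's criterion and in the I-cosiness criterion [6, 11].

### 1.6. Main results

**Theorem 1.1.** *Let $T$ be a countable linearly ordered set.*

1. *We always have $\mathcal T_H=\mathcal T_A=\mathcal T_{OS}\subseteq\mathcal T_{SCW}\subseteq\mathcal T_{AW}$.*
2. *If $T$ is well-ordered, all five topologies are equal.*
3. *If $T$ is not well-ordered, both inclusions are strict.*

For finite $T$ this is [2, Theorem 1.2], which is an input to our proof. The next result measures the two inclusions exactly. In it, $\limsup_{\nu\to\mu}$ is the infimum over all $\mathcal T_H$-neighbourhoods of $\mu$ of the supremum over the neighbourhood.

**Theorem 1.2.** *For every $T$ and every $\mu\in\mathcal P(\Omega)$,*
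$$\limsup_{\nu\to\mu}\mathcal{AW}(\nu,\mu)=\mathcal V(\mu),\qquad \limsup_{\nu\to\mu}\mathcal{SCW}(\nu,\mu)=\mathcal V^c(\mu).$$

Topologies *agree at* $\mu$ if they give $\mu$ the same neighbourhoods. For finite $R\subseteq T$, let $X^R$ be the path equal to $X$ on $R$ and to $o$ elsewhere, and put $\mu^R=\mathcal L_\mu(X^R)$. Fix finite sets $R_n\uparrow T$.

**Theorem 1.3.** *For every $T$ and $\mu$ the following are equivalent.*

- (a) *The five topologies agree at $\mu$.*
- (b) *$\mathcal V(\mu)=0$.*
- (c) *$\mathcal{AW}(\mu^{R_n},\mu)\to0$.*
- (d) *$\mu$ is standard.*

The first four topologies agree at $\mu$ exactly when $\mathcal V^c(\mu)=0$. Example 4.3 shows that this is strictly weaker than standardness. Among the laws with $\mathcal V^c(\mu)>0$, we do not characterize those at which the two transport topologies agree with each other.

The criterion is unchanged if only stationary perturbations are allowed. The result parallels Ornstein's characterization of Bernoulli processes as the finitely determined ones [13].

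**Corollary 1.4.** *Let $T=\mathbb Z$ and let $\mathcal X$ be finite. A stationary law $\mu$ is standard if and only if every sequence of stationary laws converging to $\mu$ weakly and in entropy rate converges to $\mu$ in $\mathcal{AW}$.*

#### 1.6.1. Unbounded metrics and general filtrations

Now allow $\rho_{\mathcal X}$ to be unbounded and the weights $w_t>0$ to be arbitrary. Let $\mathcal P_p(\Omega)$ consist of the laws with
$$M_p(\mu)=\sum_tw_t\,\mathbb E_\mu[\rho_{\mathcal X}(X_t,o)^p]<\infty.$$
Define $\mathcal{AW}$ and $\mathcal{SCW}$ as before, and refine the other three topologies by requiring $M_p$ to be continuous. For finite $T$ this gives the topologies of [2, Theorem 1.3], by [2, Lemma 1.4].

**Theorem 1.5.** *On $\mathcal P_p(\Omega)$ the five topologies agree at $\mu$ if and only if $\mu$ is standard. They are equal if $T$ is well-ordered. If the weights are summable, part 3 of Theorem 1.1 holds as well.*

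Theorem 6.2 extends the dichotomy and the two formulas to processes with general filtrations.

### 1.7. Further remarks on related work

Hellwig's topology and the nested distance were compared in [3], before [2]. Bartl, Beiglböck and Pammer [4] and Pammer [14] treated general filtrations, still with finitely many time steps. Bicausal transport over $\mathbb N$ appears in [12].

In continuous time, Bartl, Beiglböck, Pammer, Schrott and Zhang [5] obtain an equivalence by letting couplings violate causality by a small delay. They observe that the two transport distances are not equivalent if causality is exact. We keep exact causality throughout.

For $T=-\mathbb N$, the equivalence of (b) and (d) in Theorem 1.3 is due to Vershik [17] and to Émery and Schachermayer [6]; see also Laurent [11]. Our proof for general $T$ borrows the resampling argument from that theory. What is new is the link with adapted topologies, the exact formulas, and the one-sided criterion. Known standardness results now become statements about these topologies. For instance, by [9], the five topologies agree at the law of a real-valued monotonic Markov process on $-\mathbb N$ if and only if its tail $\sigma$-field is trivial.

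## 2. Preparations

Sections 3 and 4 prove the two formulas of Theorem 1.2, and Section 4 also proves part 3 of Theorem 1.1. Section 5 proves Theorem 1.3, part 2 of Theorem 1.1, and Corollary 1.4. Section 6 contains the extensions. Section 7 proves $\mathcal T_{OS}=\mathcal T_H$ and depends only on the present section.

### 2.1. Finitely many pasts

A *grid* $\mathcal C$ is a finite family of pasts $\emptyset=I_0\subsetneq\dots\subsetneq I_N=T$. Its *blocks* are the sets $B_j=I_j\setminus I_{j-1}$. Requiring causality only *along* $\mathcal C$, that is, at the pasts in $\mathcal C$, gives distances $\mathcal{CW}^{\mathcal C}$, $\mathcal{SCW}^{\mathcal C}$ and $\mathcal{AW}^{\mathcal C}$. They increase with $\mathcal C$.

For finite $S$, let $\mathcal C_S$ be the grid formed by $\emptyset$, $T$ and the pasts $\{s<t\}$, $\{s\le t\}$ with $t\in S$. Put $\varepsilon_S=(\sum_{t\notin S}w_t)^{1/p}$. Paths that agree on $S$ are at distance at most $\varepsilon_S$.

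**Theorem 2.1** ([2, Theorem 1.2 and Section 2.1.3]). *Let $\mathcal Z_1,\dots,\mathcal Z_N$ be complete separable metric spaces with bounded metrics. On $\mathcal P(\mathcal Z_1\times\dots\times\mathcal Z_N)$, with time set $\{1,\dots,N\}$, the five topologies coincide.*

Apply this to $\Omega=\prod_j\mathcal X^{B_j}$ and call the common topology $\mathcal T_{\mathcal C}$. By their definitions, both $\mathcal T_H$ and $\mathcal T_A$ are the supremum of the topologies $\mathcal T_{\mathcal C}$. Since $\mathcal{SCW}^{\mathcal C}\le\mathcal{SCW}$, we obtain the following.

**Corollary 2.2.** *We have $\mathcal T_H=\mathcal T_A\subseteq\mathcal T_{SCW}\subseteq\mathcal T_{AW}$. The balls $\{\nu:\mathcal{AW}^{\mathcal C}(\nu,\mu)<\delta\}$, for grids $\mathcal C$ and $\delta>0$, form a $\mathcal T_H$-neighbourhood base at $\mu$.*

**Lemma 2.3.** *We have $\mu^{R_n}\to\mu$ in $\mathcal T_H$.*

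*Proof.* Under $\mu$, the pair $\big(X^{R_n}_I,\mathcal L(X^{R_n}_{T\setminus I}\mid X_{I\cap R_n})\big)$ has law $\mathcal I_I(\mu^{R_n})$. Let $f$ be bounded and Lipschitz. Since $\varepsilon_{R_n}\to0$, martingale convergence gives
$$\mathbb E[f(X^{R_n}_{T\setminus I})\mid X_{I\cap R_n}]\to\mathbb E[f(X_{T\setminus I})\mid X_I]\quad\text{a.s.}$$
Countably many such $f$ determine weak convergence. So the pair converges almost surely to $(X_I,\mathcal L(X_{T\setminus I}\mid X_I))$. ∎

### 2.2. Couplings as operators

Let $P_I$ be conditional expectation given $\mathcal F_I$, acting on $L^2$ of whichever law is at hand. A coupling $\pi$ of $\mu$ and $\nu$ defines a contraction $K_\pi:L^2(\nu)\to L^2(\mu)$ by
$$(K_\pi g)(X)=\mathbb E_\pi[g(Y)\mid X].$$
We use three elementary facts.

**Causality.** The coupling is causal at $I$ if and only if $K_\pi$ maps $L^2(\mathcal F_I)$ into $L^2(\mathcal F_I)$. Exchanging $X$ and $Y$ replaces $K_\pi$ by its adjoint. Hence $\pi$ is bicausal at $I$ if and only if $K_\pi P_I=P_IK_\pi$.

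**Gluing.** Suppose the second marginal of $\pi$ is the first marginal of $\gamma$. Join them conditionally independently over it, and let $\pi\circ\gamma$ be the law of the outer two paths. Then
$$K_{\pi\circ\gamma}=K_\pi K_\gamma,\qquad c(\pi\circ\gamma)\le c(\pi)+c(\gamma).$$
So gluing preserves causality and bicausality at each past. This gives all the triangle inequalities below.

**Compactness.** The couplings of $\mu$ and $\nu$ form a weakly compact set. On it, $c$ is continuous, and so is $\pi\mapsto\langle f,K_\pi g\rangle$ for all $f\in L^2(\mu)$ and $g\in L^2(\nu)$. For the latter, approximate $f$ and $g$ by bounded continuous functions. In particular, bicausality at a given past is a closed condition.

## 3. The adapted Wasserstein distance and Vershik's functional

The operators $D_t=P_{\le t}-P_{<t}$ are mutually orthogonal projections, and they are orthogonal to $P_\emptyset$. For finite $S$, put
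$$Q_S=P_\emptyset+\sum_{t\in S}D_t.$$

**Lemma 3.1.**

1. *A coupling $\pi$ is an $S$-coupling if and only if it is bicausal along $\mathcal C_S$ and $K_\pi=K_\pi Q_S$.*
2. *Gluing an $S$-coupling, on either side, with a coupling that is bicausal along $\mathcal C_S$ gives an $S$-coupling.*
3. *A bicausal coupling whose first marginal is carried by paths equal to $o$ off $S$ is an $S$-coupling.*

*Proof.* Write $K=K_\pi$. Suppose $\pi$ is bicausal at $I\subseteq J$, and let $\Delta=P_J-P_I$. Then $K\Delta=\Delta K\Delta$. For bounded $\mathcal F_J$-measurable $f$ and $g$, bicausality at $I$ gives
$$\langle\Delta f,K\Delta g\rangle=\mathbb E_\pi\big[\operatorname{Cov}_\pi(f(X),g(Y)\mid X_I,Y_I)\big].$$
We may multiply $f$ and $g$ by bounded $\mathcal F_I$-measurable functions. Therefore $K\Delta=0$ if and only if $X_J$ and $Y_J$ are conditionally independent given $(X_I,Y_I)$.

Now $1-Q_S$ is the sum of the operators $\Delta$ over the blocks of $\mathcal C_S$ that miss $S$. Also, $Q_S\Delta=0$ whenever $J\setminus I$ misses $S$. So a bicausal coupling is an $S$-coupling exactly when $K=KQ_S$.

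Suppose next that $\pi$ is only known to be bicausal along $\mathcal C_S$, and that $K=KQ_S$. Then
$$K=P_\emptyset KP_\emptyset+\sum_{t\in S}D_tKD_t.$$
This commutes with every $P_I$, because $D_tP_I=P_ID_t=1_{\{t\in I\}}D_t$. Part 1 follows.

Part 2 follows from part 1, since the operator of a coupling that is bicausal along $\mathcal C_S$ commutes with $Q_S$. In part 3, $Q_S$ is the identity on $L^2$ of the first marginal, so $K=Q_SK=KQ_S$. ∎

Let $\mathcal V_S(\nu,\mu)$ be the infimal cost of an $S$-coupling of $\nu$ and $\mu$. It is symmetric, and $\mathcal V(\mu)=\inf_S\mathcal V_S(\mu,\mu)$. Part 2 of the lemma gives
$$\mathcal V_S(\nu,\mu)\le\mathcal{AW}^{\mathcal C_S}(\nu,\nu')+\mathcal V_S(\nu',\mu).\tag{3.1}$$
Applying this in both arguments yields
$$\mathcal V(\mu)\le\mathcal V(\nu)+2\,\mathcal{AW}(\mu,\nu).\tag{3.2}$$

**Proposition 3.2.** *We have $\limsup_{\nu\to\mu}\mathcal{AW}(\nu,\mu)=\mathcal V(\mu)$.*

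*Proof.* By (3.1),
$$\mathcal{AW}(\nu,\mu)\le\mathcal V_S(\nu,\mu)\le\mathcal{AW}^{\mathcal C_S}(\nu,\mu)+\mathcal V_S(\mu,\mu).$$
With Corollary 2.2 this gives the upper bound.

For the lower bound we construct laws close to $\mu$ which receive part of their information at times when $\mu$ learns almost nothing. Fix a grid $\mathcal C$ and $\delta>0$. It suffices to find laws $\nu_k$ with
$$\mathcal{AW}^{\mathcal C}(\nu_k,\mu)<2\delta,\qquad\sup_k\mathcal{AW}(\nu_k,\mu)\ge\mathcal V(\mu)-2\delta.\tag{3.3}$$
After refining $\mathcal C$, we may assume that every block is a singleton or infinite, and that the union $S$ of the singleton blocks has $\varepsilon_S<\delta$. Then $\mathcal C\supseteq\mathcal C_S$. By Lemma 2.3 there is a finite $R\supseteq S$ with $\mathcal{AW}^{\mathcal C}(\mu^R,\mu)<\delta$.

Every point of $R\setminus S$ lies in an infinite block. So there are permutations $\theta_k$ of $T$ which preserve each block and satisfy $\theta_k(R\setminus S)\cap R_k=\emptyset$. Define $\Theta_k:\Omega\to\Omega$ by $(\Theta_kx)_{\theta_k(t)}=x_t$. Let $\nu_k$ be the image of $\mu^R$ under $\Theta_k$, and let $\gamma_k$ be the law of $(X,\Theta_kX)$ under $\mu^R$. The coupling $\gamma_k$ is bicausal along $\mathcal C$, and $c(\gamma_k)\le\varepsilon_S<\delta$. This proves the first half of (3.3).

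Choose bicausal couplings $\pi_k$ of $\nu_k$ and $\mu$ with $c(\pi_k)\le\mathcal{AW}(\nu_k,\mu)+1/k$. By part 3 of Lemma 3.1, $\pi_k$ is a $\theta_k(R)$-coupling. Hence $\tilde\pi_k=\gamma_k\circ\pi_k$ is a coupling of $\mu^R$ and $\mu$ which is bicausal along $\mathcal C$ and satisfies $K_{\tilde\pi_k}=K_{\tilde\pi_k}Q_{\theta_k(R)}$. For $g\in L^2(\mu)$, Bessel's inequality gives $\sum_t\|D_tg\|^2<\infty$. Therefore
$$\|K_{\tilde\pi_k}(1-Q_S)g\|^2\le\sum_{t\in\theta_k(R\setminus S)}\|D_tg\|^2\le\sum_{t\notin R_k}\|D_tg\|^2\longrightarrow0.$$

Let $\tilde\pi$ be a weak limit point of $(\tilde\pi_k)$. It is bicausal along $\mathcal C$ and satisfies $K_{\tilde\pi}=K_{\tilde\pi}Q_S$, so it is an $S$-coupling. By (3.1),
$$\mathcal V(\mu)-\delta\le\mathcal V_S(\mu^R,\mu)\le c(\tilde\pi)\le\delta+\sup_k\mathcal{AW}(\nu_k,\mu).$$
This is the second half of (3.3). ∎

For example, let $\mu$ be the law of Brownian motion on $T=\mathbb Q\cap(0,1]$. Then all $D_t$ vanish, so the only $S$-coupling is the product measure. The gap at $\mu$ is therefore the full cost of the independent coupling.

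## 4. The symmetrized causal Wasserstein distance

### 4.1. The one-sided formula

**Proposition 4.1.** *We have*
$$\limsup_{\nu\to\mu}\mathcal{SCW}(\nu,\mu)=\mathcal V^c(\mu)=\lim_n\mathcal{CW}(\mu^{R_n},\mu).$$

*Proof.* A coupling $\pi$ is a one-sided $S$-coupling exactly when $K_\pi$ maps $L^2(\mathcal F_I)$ into $L^2(\mathcal F_{I_S})$ for every past $I$. Such a coupling is causal.

Given $I$, the largest past $J$ with $J\cap S=I\cap S$ lies in $\mathcal C_S$, and so does $J_S=I_S$. Thus the condition involves only pasts in $\mathcal C_S$. It is therefore preserved by gluing, on either side, with a coupling that is causal along $\mathcal C_S$. For any one-sided $S$-coupling $\pi$ of $\mu$ with itself we obtain
$$\mathcal{SCW}(\nu,\mu)\le\mathcal{SCW}^{\mathcal C_S}(\nu,\mu)+c(\pi).$$
By Corollary 2.2, the upper limit is at most $\mathcal V^c(\mu)$.

Conversely, let $\gamma$ be the law of $(X,X^S)$ under $\mu$, and let $\pi$ be causal from $\mu^S$ to $\mu$. Then $K_\gamma K_\pi$ maps $L^2(\mathcal F_I)$ to functions of $X_{I\cap S}$. So $\gamma\circ\pi$ is a one-sided $S$-coupling, and
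$$\mathcal V^c(\mu)\le\varepsilon_S+\mathcal{CW}(\mu^S,\mu).$$
Take $S=R_n$ and apply Lemma 2.3. ∎

This completes the proof of Theorem 1.2.

### 4.2. Three distinct topologies

Suppose $T$ is not well-ordered, and fix times $t_1>t_2>\cdots$. In both examples, all coordinates outside this sequence equal $o$.

**Example 4.2** ($\mathcal V^c(\mu)>0$). Let all $X_{t_k}$ equal one random variable, uniform on $\{o,o'\}$. Given a finite $S$, take $k$ so large that every point of $S\cap I$, where $I=\{s\le t_k\}$, lies below the whole sequence. Then $X_{I_S}$ is constant. Under a one-sided $S$-coupling of $\mu$ with itself, $Y_{t_1}=Y_{t_k}$ is therefore independent of $X$. It differs from $X_{t_1}$ with probability $1/2$. Hence $\mathcal V^c(\mu)>0$.

**Example 4.3** ($\mathcal V^c(\mu)=0<\mathcal V(\mu)$). Let $m_j=2^{j+2}$ for $j\ge0$, and let $\xi_j$ be independent and uniform on $\{1,\dots,m_j\}$. Split the sequence $(t_k)$ into consecutive groups $G_0,G_1,\dots$ with $|G_j|=m_{j+1}m_j$. Thus $G_{j+1}$ comes before $G_j$ in time.

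Label the points of $G_j$, in increasing order, by the pairs
$$(a,b)\in\{1,\dots,m_{j+1}\}\times\{1,\dots,m_j\}$$
in lexicographic order. Call $a$ the *row*. On $G_j$, set $X_t=o'$ at the point labelled $(\xi_{j+1},\xi_j)$, and $X_t=o$ at all other points. So each $\xi_j$ is announced in a row chosen by the previous announcement. Let $\mu$ be the law of $X$. In a coupling of $\mu$ with itself, let $\xi'_j$ denote the variables read off $Y$.

*The functional $\mathcal V(\mu)$ is positive.* Let $\pi$ be an $S$-coupling. Fix $j$ and rows $a<a'$, and let $I$ be the past ending with row $a$ of $G_j$. The event $\{\xi_{j+1}=a,\ \xi'_{j+1}=a'\}$ is determined by $(X_I,Y_I)$. On this event $\xi_j$ is known from $X_I$, whereas $\xi_j'$ is still uniform given $Y_I$. By bicausality, $\xi'_j$ is also uniform given $(X_I,Y_I)$. The case $a>a'$ is symmetric, so
$$\pi(\xi_j=\xi'_j,\ \xi_{j+1}\ne\xi'_{j+1})\le1/m_j.$$

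Take $n$ such that $S$ misses every $G_j$ with $j\ge n$. For any function $f$ we then have $Q_Sf(\xi_n)=\mathbb E f(\xi_n)$. Indeed, $D_s=0$ for $s$ outside the sequence, and $D_sf(\xi_n)=0$ for $s$ after $G_n$. By Lemma 3.1, $\xi_n$ and $\xi_n'$ are independent. Consequently
$$\pi(\xi_0=\xi_0')\le\sum_{j=0}^n\frac1{m_j}\le\frac12.$$
So $X$ and $Y$ differ on the finite set $G_0$ with probability at least $1/2$, whatever $S$ is. Hence $\mathcal V(\mu)>0$.

*The functional $\mathcal V^c(\mu)$ vanishes.* Fix $n$, let $S=G_0\cup\dots\cup G_{n-1}$, and let $\eta$ be an independent copy of $\xi$. Put $\xi'_j=\eta_j$ for $j\ge n$. For $j=n-1,\dots,0$, put
$$\xi'_j=\begin{cases}\xi_j&\text{if }\xi_{j+1}\le\xi'_{j+1},\\ \eta_j&\text{otherwise.}\end{cases}$$
Each $\xi_j'$ is uniform and independent of $(\xi_i,\eta_i)_{i>j}$. So the path $Y$ built from $\xi'$ has law $\mu$.

A value is copied only if $X$ announces it no later than $Y$ has to. Hence $Y_t$ is a function of $(\eta,X_{\le t})$ for $t\in S$, and of $\eta$ alone for $t\notin S$. So the law of $(X,Y)$ is a one-sided $S$-coupling.

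Once a value has been copied, all later ones are copied too. If none of $\xi_{n-1},\dots,\xi_k$ is copied, then $\xi_i>\eta_i$ for $k<i\le n$. This has probability at most $2^{k-n}$. Outside this event, $X=Y$ on $G_0\cup\dots\cup G_{k-1}$. Letting $n\to\infty$ and then $k\to\infty$ shows that $\mathcal V^c(\mu)=0$.

By Theorem 1.2, Example 4.2 gives $\mathcal T_H\ne\mathcal T_{SCW}$ and Example 4.3 gives $\mathcal T_{SCW}\ne\mathcal T_{AW}$. This proves part 3 of Theorem 1.1.

In Example 4.3, $\bigcap_k\mathcal F_{\le t_k}$ is trivial by Kolmogorov's zero–one law, so the failure is not caused by information in the tail. As in the classical non-standard examples discussed in [6], two bicausally coupled copies have a summable chance to merge. The additional feature here is that a one-sided coupling can merge them by waiting.

**Remark 4.4.** The linearity of the order cannot be dropped either. Let $a,b$ be incomparable in a partially ordered $T$, with pasts defined as before. Under $\mu$, let $X_a=X_b$ be uniform on $\{o,o'\}$. Under $\mu_n$, $n\ge2$, let both be uniform but differ with probability $1/n$. All other coordinates equal $o$. Then $\mu_n\to\mu$ in $\mathcal T_H$. Under a causal coupling from $\mu_n$ to $\mu$, the probability $\pi(Y_a=o\mid X)=\pi(Y_b=o\mid X)$ is a function of $X_a$ and also a function of $X_b$. Hence it is constant, and $\mathcal{CW}(\mu_n,\mu)\not\to0$.

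## 5. Standard laws

### 5.1. Proof of Theorem 1.3

Conditions (a) and (b) are equivalent by Proposition 3.2 and part 1 of Theorem 1.1. Lemma 2.3 shows that (a) implies (c).

*(d) implies (b).* Write $X=\Phi(U)$. Let $U'$ agree with $U$ on $S$ and be resampled independently off $S$. Let $\pi$ be the law of $(\Phi(U),\Phi(U'))$.

Define the isometry $Wf=f(\Phi(U))$, and write $E_A=\mathbb E[\,\cdot\mid U_A]$ for $A\subseteq T$. Then $K_\pi=W^*E_SW$. Standardness and martingale convergence give $WP_I=E_IW$ for every past $I$. Independence gives $E_SE_I=E_IE_S=E_{S\cap I}$. Hence $K_\pi$ commutes with all $P_I$, and
$$K_\pi Q_S=W^*\Big(E_\emptyset+\sum_{t\in S}\big(E_{S\cap\{s\le t\}}-E_{S\cap\{s<t\}}\big)\Big)W=K_\pi.$$
So $\pi$ is an $S$-coupling.

Given $\delta>0$, there are a finite $S$ and a measurable $\Phi_0$ with $\|\rho(\Phi(U),\Phi_0(U_S))\|_{L^p}<\delta$. For this $S$ we have $c(\pi)<2\delta$.

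*(c) implies (d).* Let $\mu_0$ be the Dirac measure at the constant path $o$. Choose a subsequence $(\mu_k)_{k\ge1}$ of $(\mu^{R_n})$ and bicausal couplings $\pi_k$ of $\mu_k$ and $\mu_{k+1}$ with $\sum_{k\ge0}c(\pi_k)<\infty$. Take independent uniform variables $U_t^k$, and put $U_t=(U^k_t)_{k\ge1}$ and $\mathcal G_t=\sigma(U_{\le t})$.

We construct $\mathcal G$-adapted processes $X^k\sim\mu_k$, with $X^k$ a function of $U^1,\dots,U^k$. Start with $X^0\equiv o$. Under $\mu_{k+1}$, only finitely many coordinates can differ from $o$. At these times, in increasing order, use $U^{k+1}_t$ to sample $X_t^{k+1}$ from
$$\pi_k\big(Y_t\in\cdot\mid X_{\le t}=X^k_{\le t},\ Y_{<t}=X^{k+1}_{<t}\big).$$
By causality, this kernel is also the law of $Y_t$ given $(X,Y_{<t})$. Thus $(X^k,X^{k+1})\sim\pi_k$.

We claim that
$$\mathcal L(X^k\mid\mathcal G_t)=\mathcal L(X^k\mid X^k_{\le t}).\tag{5.1}$$
This is clear for $k=0$. Assume it for $k$. The path $X^{k+1}$ is a function of $X^k$, $X^{k+1}_{\le t}$ and $(U_s^{k+1})_{s>t}$, and the last of these is independent of $(X^k,\mathcal G_t)$. So $\mathcal L(X^{k+1}\mid\mathcal G_t)$ is a function of the pair $(X^k_{\le t},X^{k+1}_{\le t})$. It therefore equals the conditional law given this pair. By causality of $\pi_k$ in the reverse direction, that law is $\mathcal L(X^{k+1}\mid X^{k+1}_{\le t})$. This proves the claim.

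Since the costs are summable, $X^k$ converges almost surely to a process $X\sim\mu$. Each $X_t$ is a.s. $\mathcal G_t$-measurable. For $f\in C_b(\Omega)$, (5.1) and the convergence $\mu_k\to\mu$ in $\mathcal T_A$ give
$$\|\mathbb E[f(X)\mid\mathcal G_t]\|_2=\lim_k\|P_{\le t}f\|_{L^2(\mu_k)}=\|P_{\le t}f\|_{L^2(\mu)}=\|\mathbb E[f(X)\mid X_{\le t}]\|_2.$$
Two nested orthogonal projections of a vector which have the same norm are equal. Hence $\mathcal L(X\mid\mathcal G_t)=\mathcal L(X\mid X_{\le t})$, and $\mu$ is standard. ∎

### 5.2. Well-ordered time

**Proposition 5.1.** *If $T$ is well-ordered, every law is standard.*

*Proof.* We use the randomized Rosenblatt transform [16]. Identify $\mathcal X$ with a Borel subset of $[0,1]$. Let $X\sim\mu$, and let $\zeta_t$ be independent uniform variables, independent of $X$. Write $F_t$ for the conditional distribution function of $X_t$ given $X_{<t}$, and put
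$$U_t=F_t(X_t-)+\zeta_t\big(F_t(X_t)-F_t(X_t-)\big).$$
Given $(X_{<t},\zeta_{<t})$, the variable $U_t$ is uniform. So the $U_t$ are independent. Moreover, $X_t=F_t^{-1}(U_t)$ almost surely.

It follows that there is no least $t$ for which $X_t$ fails to be a.s. a function of $U_{\le t}$. As $T$ is well-ordered, there is no such $t$ at all. Thus, up to null sets,
$$\sigma(X_{\le t})\subseteq\sigma(U_{\le t})\subseteq\sigma(X_{\le t},\zeta).$$
Since $\zeta$ is independent of $X$, we get $\mathcal L(X\mid U_{\le t})=\mathcal L(X\mid X_{\le t})$. ∎

Together with Theorem 1.3, this proves part 2 of Theorem 1.1.

### 5.3. Proof of Corollary 1.4

Write $h(\nu)=H_\nu(X_1\mid X_{\le0})$ for the entropy rate.

We first show that stationary laws $\mu_n$ which converge to $\mu$ weakly and in entropy rate converge in $\mathcal T_H$. Fix $m\ge1$, and set
$$Z^\nu=\mathcal L_\nu(X_1,\dots,X_m\mid X_{\le0}),\qquad Z_k^\nu=\mathcal L_\nu(X_1,\dots,X_m\mid X_{-k},\dots,X_0).$$
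For stationary $\nu$, Pinsker's inequality gives
$$\tfrac12\,\mathbb E_\nu\|Z^\nu-Z^\nu_k\|_1^2\le H_\nu(X_1,\dots,X_m\mid X_{-k},\dots,X_0)-m\,h(\nu)=:d_k(\nu).$$
Here $d_k(\mu_n)\to d_k(\mu)$ for each $k$, and $d_k(\mu)\to0$ as $k\to\infty$. The law of $(X_{-k},\dots,X_0,Z^\nu_k)$ is weakly continuous in $\nu$. Hence, for all $l$ and $m$, the law of $(X_{-l},\dots,X_0,Z^{\mu_n})$ under $\mu_n$ converges to its counterpart under $\mu$.

This means that $\mathcal I_{\le0}(\mu_n)\to\mathcal I_{\le0}(\mu)$. Stationarity handles the other nontrivial pasts. If $\mu$ is standard, Theorem 1.3 now gives $\mathcal{AW}(\mu_n,\mu)\to0$.

For the converse, let $\nu$ be a stationary Markov chain of order $k$ with positive transition probabilities. Run two copies independently, except that during $S=\{-n,\dots,n\}$ they move together as soon as their last $k$ symbols agree. This is an $S$-coupling. The waiting time for agreement has a geometric tail, uniformly in $n$. So $\mathcal V(\nu)=0$.

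Every stationary $\mu$ is a limit of such chains, weakly and in entropy rate. To see this, first mix $\mu$ with a small multiple of the uniform product measure, using that $h$ is affine. Then pass to the Markov chain with the same $(k+1)$-dimensional marginals and let $k\to\infty$. If these chains converge to $\mu$ in $\mathcal{AW}$, then (3.2) gives $\mathcal V(\mu)=0$. ∎

## 6. Unbounded metrics and general filtrations

### 6.1. Unbounded metrics

In the setting of Section 1.6.1, a bar marks objects built from the metric $\rho_{\mathcal X}\wedge1$ and summable weights $0<\bar w_t\le w_t$.

**Lemma 6.1.** *On $\mathcal P_p(\Omega)$, we have $\mathcal{AW}(\mu_n,\mu)\to0$ if and only if $\overline{\mathcal{AW}}(\mu_n,\mu)\to0$ and $M_p(\mu_n)\to M_p(\mu)$. The same holds for $\mathcal{SCW}$.*

*Proof.* Every coupling $\pi$ of $\nu$ and $\mu$ satisfies $\bar c(\pi)\le c(\pi)$ and $|M_p(\nu)^{1/p}-M_p(\mu)^{1/p}|\le c(\pi)$. This gives necessity.

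For sufficiency, let $\pi_n$ couple $\mu_n$ and $\mu$, in either order, with $\bar c(\pi_n)\to0$. Then $\pi_n$ converges weakly to the diagonal coupling of $\mu$. The function
$$\sum_tw_t\Big(2^{p-1}\big(\rho_{\mathcal X}(x_t,o)^p+\rho_{\mathcal X}(y_t,o)^p\big)-\rho_{\mathcal X}(x_t,y_t)^p\Big)$$
is a sum of nonnegative continuous terms, so it is lower semicontinuous. Integrating it gives
$$\liminf_n\Big(2^{p-1}\big(M_p(\mu_n)+M_p(\mu)\big)-c(\pi_n)^p\Big)\ge2^pM_p(\mu).$$
If the moments converge, it follows that $c(\pi_n)\to0$. ∎

*Proof of Theorem 1.5.* By the lemma, each of the five topologies arises from its bounded version by making $M_p$ continuous. So they agree at every standard law, and Proposition 5.1 covers well-ordered $T$.

Conversely, suppose they agree at $\mu$. We have $M_p(\mu^{R_n})\to M_p(\mu)$, so Lemma 2.3 gives $\overline{\mathcal{AW}}(\mu^{R_n},\mu)\to0$. By Theorem 1.3, $\mu$ is standard.

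Finally, in Examples 4.2 and 4.3 the sequence $\mu^{R_n}$ itself separates the bounded topologies, by Proposition 4.1 and Theorem 1.3. For summable weights these examples lie in $\mathcal P_p(\Omega)$, and the moments converge along this sequence. ∎

### 6.2. General filtrations

Return to bounded metrics and summable weights. An adapted process on a standard Borel space with a countably generated filtration is described by a law on $(\mathcal X\times[0,1])^T$. The second coordinate carries the additional information. It enters the $\sigma$-fields $\mathcal F_I$ but not the cost, so our distances become pseudometrics.

For finitely many periods, $\mathcal{AW}$ and $\mathcal{SCW}$ both induce the Hoover–Keisler topology [8] on such filtered processes. This is due to Bartl, Beiglböck and Pammer [4] for $\mathcal{AW}$, and to Pammer [14, Section 1.3] for $\mathcal{SCW}$. Let $\mathcal T_{HK}$ be the supremum of these topologies over all grids.

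**Theorem 6.2.** *On filtered processes, $\mathcal T_{HK}\subseteq\mathcal T_{SCW}\subseteq\mathcal T_{AW}$, and Theorem 1.2 holds with $\mathcal T_{HK}$ in place of $\mathcal T_H$. The three topologies are equal if $T$ is well-ordered, and pairwise distinct otherwise.*

*Proof.* The result just quoted gives the inclusions and the neighbourhood base of Corollary 2.2. Lemma 2.3, with $(o,0)$ in place of $o$, holds for a genuine metric on $\mathcal X\times[0,1]$ dominating $\rho_{\mathcal X}$. Hence it holds for the pseudometric.

Besides these facts, the proofs of Propositions 3.2 and 4.1 use only that $\rho$ is a bounded continuous pseudometric and that paths agreeing on $S$ are within $\varepsilon_S$. So they apply unchanged.

If $T$ is well-ordered, $\mathcal V$ vanishes for the dominating metric, and hence for the pseudometric. Otherwise, the three topologies already differ on the laws whose second coordinate is identically zero. ∎

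## 7. Optimal stopping

**Proposition 7.1.** *For every reward $L$, the function $v^L$ is $\mathcal T_H$-continuous.*

*Proof.* Fix $\mu$ and $\varepsilon>0$, and let $M$ bound $|L|$.

*Step 1: reduction to finitely many payoffs.* Take a compact set $C$ with $\mu(C)>1-\varepsilon$. Cover it by finitely many open sets $O_i\ni x^i$ on which $\sup_t|L_t-L_t(x^i)|\le\varepsilon$. Choose Lipschitz functions $\varphi_i\ge0$, vanishing off $O_i$, whose sum $\varphi$ is at most $1$ and equals $1$ on $C$.

Round the vectors $(L_t(x^i))_i$, with error at most $\varepsilon$ in each coordinate, to vectors $a(t)$ with a finite range $A$. For $a\in A$ put $h_a=\sum_ia_i\varphi_i$. Then $|L_t-h_{a(t)}|\le2\varepsilon+M(1-\varphi)$ for all $t$. So the function $u(\nu)=\inf_\tau\mathbb E_\nu[h_{a(\tau)}]$ satisfies
$$|v^L(\nu)-u(\nu)|\le2\varepsilon+M\int(1-\varphi)\,d\nu.$$
The right side is less than $(2+M)\varepsilon$ on a weak neighbourhood of $\mu$. It therefore suffices to prove that $u$ is continuous.

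*Step 2: reduction to finitely many pasts.* Let $T_a=\{t:a(t)=a\}$, and let $I_a$ be the smallest past containing $T_a$. Call $\alpha:\Omega\to A$ *admissible* if $\{\alpha=a\}\in\mathcal F_{I_a}$ for all $a$. We claim that
$$u(\nu)=\inf\{\mathbb E_\nu[h_\alpha]:\alpha\text{ admissible}\}.$$
For every stopping time $\tau$, the map $a(\tau)$ is admissible.

Conversely, let $\alpha$ be admissible. Since $T_a$ is cofinal in $I_a$, we can choose $s_a\in T_a$ and $E_a\in\mathcal F_{\le s_a}$ with $\nu(E_a\,\triangle\,\{\alpha=a\})$ arbitrarily small. Let $\tau$ be the least $s_a$ for which $E_a$ occurs, and let $\tau=\max_as_a$ if none occurs. This is a stopping time, and $a(\tau)=\alpha$ outside the small symmetric differences. The claim follows.

*Step 3: transfer along a coupling.* We follow the argument of [2, Lemma 7.1]. Enumerate $A=\{a^1,\dots,a^r\}$ so that $I_{a^1}\subseteq\dots\subseteq I_{a^r}=T$. Let $\mathcal C$ be a grid containing these pasts. Let $\pi$ be causal along $\mathcal C$ from $\nu$ to $\nu'$, and let $\alpha$ be admissible.

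The functions $q_j=K_\pi1_{\{\alpha=a^j\}}$ have $\mathcal F_{I_{a^j}}$-measurable versions, and they sum to $1$ almost surely. For $z\in(0,1)$, let $\alpha_z=a^j$ for the first $j$ with $q_1+\dots+q_j\ge z$, and let $\alpha_z=a^r$ if there is none. Each $\alpha_z$ is admissible. If $\Lambda$ is a common Lipschitz constant of the $h_a$, then
$$u(\nu)\le\int_0^1\mathbb E_\nu[h_{\alpha_z}]\,dz=\mathbb E_\pi[h_{\alpha(Y)}(X)]\le\mathbb E_{\nu'}[h_\alpha]+\Lambda\,c(\pi).$$
Hence $|u(\nu)-u(\nu')|\le\Lambda\,\mathcal{AW}^{\mathcal C}(\nu,\nu')$, and Corollary 2.2 finishes the proof. ∎

**Proposition 7.2.** *We have $\mathcal T_H\subseteq\mathcal T_{OS}$.*

*Proof.* Call a function in $C_b(\Omega)$ *cylindrical* if it depends on finitely many coordinates. Let $h$ be cylindrical and $\mathcal F_{\le s}$-measurable. The reward given by $L_s=h$ and $L_t=\sup h$ for $t\ne s$ has value $\int h\,d\nu$. Every Lipschitz function is a uniform limit of cylindrical ones. So $\mathcal T_{OS}$ contains the weak topology, which is the topology generated by $\mathcal I_\emptyset$ and $\mathcal I_T$.

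Now fix a past $I\ne\emptyset,T$. Apply Theorem 2.1 to the grid $\{\emptyset,I,T\}$. It shows that $\mathcal I_I$ is $\mathcal T_{OS}$-continuous as soon as all two-period stopping values
$$\nu\mapsto\mathbb E_\nu[\min(f,P_Ih)]\tag{7.1}$$
are. Here $f,h\in C_b(\Omega)$ and $f$ is $\mathcal F_I$-measurable.

Replacing $f$ and $h$ by $f(X^{R_n})$ and $h(X^{R_n})$ changes (7.1) by at most
$$\mathbb E_\nu\big[|f-f(X^{R_n})|+|h-h(X^{R_n})|\big].$$
This bound is weakly continuous in $\nu$, and at each fixed law it tends to $0$. We may therefore assume that $f$ and $h$ are cylindrical.

Choose $s\in I$ and $s'\notin I$ such that $f$ is $\mathcal F_{\le s}$-measurable and $h$ is $\mathcal F_{\le s'}$-measurable. Define a reward by $L_t=f$ for $t\in I$ with $t\ge s$, by $L_{s'}=h$, and by $L_t=\max(\sup f,\sup h)$ for all other $t$.

Every stopping time satisfies $\{\tau\in I\}\in\mathcal F_I$ and $L_\tau\ge f1_{\{\tau\in I\}}+h1_{\{\tau\notin I\}}$. Hence $v^L(\nu)$ is at least (7.1). For the reverse inequality, approximate $\{f\le P_Ih\}$ in $\nu$-measure by an event $E\in\mathcal F_{\le t}$ with $s\le t\in I$. Stop at $t$ on $E$ and at $s'$ otherwise. Thus (7.1) equals $v^L(\nu)$. ∎

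Propositions 7.1 and 7.2, together with Corollary 2.2, prove part 1 of Theorem 1.1.
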